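\documentclass[leqno,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Cstarred}{\ensuremath{\mathrm{C}^*_{\mathrm{red}}}}
\newcommand{\cont}{\mathrm{C}}
\newcommand{\contc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{center}
  \textbf{\LARGE Cocompact amenable closed subgroups: \\[0.2em]
    non-simplicity of $\Cstarred(G)$ without structure theory}
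\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{center}
\begin{minipage}{0.8\linewidth}
\textbf{Abstract}.
We give a short proof that a non-trivial locally compact group with a cocompact amenable closed subgroup is not \Cstar-simple.  The result is due to Raum for unimodular second countable groups and to Caprace--Kalantar--Monod in general.  Both of their proofs pass to totally disconnected groups, a step that rests on the solution of Hilbert's fifth problem.  Ours uses no structure theory.  Its place is taken by a non-negative function $f$ satisfying $f * f \geq f$.
\end{minipage}
\end{center}

\section{Introduction}
\label{sec:introduction}

A locally compact group $G$ is called \Cstar-simple if its reduced group \Cstar-algebra has no non-trivial closed two-sided ideal.  For a non-compact semisimple Lie group, the representations induced from a minimal parabolic subgroup provide such ideals.  Raum \cite{raum16} discovered that this phenomenon only depends on the presence of a subgroup that is both cocompact and amenable.  The purpose of this article is to give an elementary proof of his theorem, in the following general form.

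\begin{thmstar}
  \label{thm:main}
  Let $G$ be a non-trivial locally compact group and $H \leq G$ a cocompact amenable closed subgroup.  Then $\Cstarred(G)$ is not simple.  If $G$ is not compact, then the kernel of the quasi-regular representation on $\Ltwo(G/H)$ is a non-zero proper ideal of $\Cstarred(G)$.
\end{thmstar}

Let us recall the earlier proofs.  In \cite[Theorem A]{raum16} the group is unimodular, second countable and tacitly non-trivial.  The argument there compares $\Cstarred(G)$ with the crossed product by the Furstenberg boundary, using hypergroups and an extension theorem for weights.  Caprace, Kalantar and Monod \cite[Theorem 5.3]{ckm23} removed unimodularity and second countability, and their proof is the simplest one we know of.  They show that for a totally disconnected group, the quasi-regular representation of a cocompact subgroup acts by compact operators \cite[Proposition 5.1]{ckm23}, and that $\Cstarred(G)$ is never isomorphic to the algebra of compact operators on a Hilbert space unless $G$ is trivial \cite[Lemma 5.2]{ckm23}.  Both proofs need to know that \Cstar-simple groups are totally disconnected.  This is \cite[Theorem A]{raum19}, which is derived from the Gleason--Yamabe theorem and the theory of semisimple Lie groups.

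We close the introduction with an outline of our proof.  From Caprace--Kalantar--Monod we take the idea of exploiting compactness of the quasi-regular representation.  This holds for all locally compact groups, by a classical computation with integral kernels (Proposition~\ref{prop:compact}).  It then remains to prove the following statement.

\begin{thmstar}[Theorem \ref{thm:not-faithful}]
  \label{thm:intro-not-faithful}
  If $G$ is a non-compact locally compact group, then $\Cstarred(G)$ has no faithful representation by compact operators.
\end{thmstar}

Theorem \ref{thm:intro-not-faithful} belongs to a known circle of results.  It is a special case of Runde's \cite[Theorem 4.4]{runde08} on quantum groups, where the argument goes through uniqueness of \Cstar-norms; see also Elliott \cite{elliott71} and Baggett \cite{baggett72} on groups with discrete dual.  We use none of these results.  Our contribution is the direct argument of Lemma \ref{lem:key}.  A totally disconnected group has non-negative idempotents in $\contc(G)$, coming from its compact open subgroups.  We observe that the inequality $f * f \geq f$ can do the work of the equation $f * f = f$, and this inequality has non-zero solutions on every locally compact group.  In this way one short lemma replaces both the reduction to totally disconnected groups and \cite[Lemma 5.2]{ckm23}.  The only results on groups that we quote are the textbook facts in Section \ref{sec:preliminaries}.

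\section{Preliminaries}
\label{sec:preliminaries}

Integrals over a locally compact group $G$ are taken with respect to a left Haar measure.  The modular function is normalised by $\int_G \varphi(tg) \, \rmd t = \Delta_G(g)^{-1} \int_G \varphi(t) \, \rmd t$.

\subsection{Convolution operators}

\textit{The left-regular representation}.  For $\varphi \in \contc(G)$ and $\xi \in \Ltwo(G)$ we write
\begin{equation*}
  (\lambda(\varphi) \xi)(s) = (\varphi * \xi)(s) = \int_G \varphi(t) \xi(t^{-1}s) \, \rmd t
  \quad \text{and} \quad
  (\delta_g * \xi)(s) = \xi(g^{-1}s) \, .
\end{equation*}
The map $\lambda$ is injective on $\contc(G)$, and $\Cstarred(G)$ is the norm closure of its image.

\textit{Monotonicity}.  If $\varphi, \psi \in \contc(G)$ satisfy $0 \leq \varphi \leq \psi$ pointwise, then $|\varphi * \xi| \leq \psi * |\xi|$ for every $\xi \in \Ltwo(G)$.  Hence
\begin{equation}
  \label{eq:monotone}
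  \|\lambda(\varphi)\| \leq \|\lambda(\psi)\| \, .
\end{equation}

\subsection{Quasi-regular representations}
\label{sec:quasi-regular}

\textit{Definition}.  Let $H \leq G$ be a closed subgroup.  By \cite[Appendix B.1]{bhv08} there are a continuous function $\rho: G \to \mathbb{R}_{>0}$ and a Radon measure $\nu$ on $G/H$ such that $\rho(sh) = \Delta_H(h) \Delta_G(h)^{-1} \rho(s)$ for all $s \in G$, $h \in H$, and
\begin{equation}
  \label{eq:weil}
  \int_G \varphi(t) \rho(t) \, \rmd t
  =
  \int_{G/H} \int_H \varphi(th) \, \rmd h \, \rmd \nu(tH)
  \qquad \text{for all } \varphi \in \contc(G) \, .
\end{equation}
The quasi-regular representation $\lambda_{G/H} = \Ind_H^G 1$ is the unitary representation of $G$ on $\Ltwo(G/H, \nu)$ given by
\begin{equation*}
  (\lambda_{G/H}(g) \xi)(sH) = \Bigl( \frac{\rho(g^{-1}s)}{\rho(s)} \Bigr)^{1/2} \xi(g^{-1}sH) \, .
\end{equation*}

\textit{Amenable subgroups}.  If $H$ is amenable, then its trivial representation is weakly contained in its left-regular representation $\lambda_H$ \cite[Theorem G.3.2]{bhv08}.  Induction preserves weak containment \cite[Theorem F.3.5]{bhv08}, so $\lambda_{G/H}$ is weakly contained in $\Ind_H^G \lambda_H \cong \lambda$.  Equivalently \cite[Theorem F.4.4]{bhv08}, the assignment $\lambda(f) \mapsto \lambda_{G/H}(f)$, $f \in \contc(G)$, extends to a non-zero *-representation of $\Cstarred(G)$.

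\section{Compactness of the quasi-regular representation}
\label{sec:compactness}

The next proposition is well known.  We include the computation, which is the only place where cocompactness is used.

\begin{proposition}
  \label{prop:compact}
  Let $H$ be a cocompact closed subgroup of a locally compact group $G$.  Then $\lambda_{G/H}(f)$ is a compact operator for every $f \in \contc(G)$.
\end{proposition}
\begin{proof}
  For $s, t \in G$ put
  \begin{equation*}
    F(s,t) = \frac{f(st^{-1})}{\Delta_G(t) \, \rho(s)^{1/2} \rho(t)^{1/2}}
    \quad \text{and} \quad
    k(s,t) = \int_H F(s,th) \, \rmd h \, .
  \end{equation*}
  The function $k$ is continuous, since for $s,t$ in a compact set the integrand is supported in a fixed compact subset of $H$.  For $l \in H$ we have $k(s,tl) = k(s,t)$ by left invariance, and $F(sl,tl) = \Delta_H(l)^{-1} F(s,t)$ gives $k(sl,t) = \Delta_H(l) \int_H F(sl,thl) \, \rmd h = k(s,t)$.  So $k$ is a continuous function on $G/H \times G/H$.  For $\xi \in \cont(G/H)$, the substitution $g = st^{-1}$ in $\int_G f(g) \lambda_{G/H}(g) \xi \, \rmd g$, followed by \eqref{eq:weil}, yields
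  \begin{equation*}
    (\lambda_{G/H}(f) \xi)(sH)
    =
    \int_G F(s,t) \xi(tH) \rho(t) \, \rmd t
    =
    \int_{G/H} k(s,t) \xi(tH) \, \rmd \nu(tH) \, .
  \end{equation*}
  An integral operator with continuous kernel on a compact space of finite measure is compact.
\end{proof}

\section{Non-compactness in $\Cstarred(G)$}
\label{sec:non-compactness}

In this section we prove Theorem \ref{thm:intro-not-faithful} and deduce Theorem \ref{thm:main}.  The following lemma is the heart of the matter.

\begin{lemma}
  \label{lem:key}
  Let $G$ be a non-compact locally compact group.  There is $a \in \Cstarred(G)$ such that $\{axa \mid x \in \Cstarred(G), \, \|x\| \leq 1\}$ is not relatively compact in norm.
\end{lemma}
\begin{proof}
  Take a non-negative $f \in \contc(G)$ with $f(e) > 0$ and write $S = \supp f$.  If $s \in S$, then the open neighbourhood $\{t \mid f(t^{-1}s) > 0\}$ of $s$ meets the open set $\{t \mid f(t) > 0\}$, so that $(f * f)(s) > 0$.  Since $S$ is compact, we may multiply $f$ by a large constant and assume that
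  \begin{equation*}
    f * f \geq f \, .
  \end{equation*}
  Put $a = \lambda(f)$.  For $g \in G$ the function $f_g = f * \delta_g * f \in \contc(G)$ is non-negative and non-zero, and we put $x_g = \lambda(f_g) / \|\lambda(f_g)\|$.  We have
  \begin{equation*}
    f * f_g * f = (f * f) * \delta_g * (f * f) \geq f * \delta_g * f = f_g \, ,
  \end{equation*}
  so \eqref{eq:monotone} shows that $\|a x_g a\| \geq 1$ for all $g \in G$.

  On the other hand, $f * f_g * f$ is supported in $S^2 g S^2$.  So for $\xi, \eta \in \contc(G)$ we have $\langle a x_g a \xi, \eta \rangle = 0$ whenever $g$ lies outside the compact set $S^{-2} (\supp \eta) (\supp \xi)^{-1} S^{-2}$.  As $G$ is not compact, it contains a net $(g_i)$ that eventually leaves every compact set.  A norm cluster point of $(a x_{g_i} a)$ would be equal to zero and have norm at least one.  Hence there is none.
\end{proof}

To apply the lemma we use Vala's observation \cite{vala64} that two-sided multiplication by a compact operator is a compact map.  We recall its proof along the way.

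\begin{theorem}
  \label{thm:not-faithful}
  If $G$ is a non-compact locally compact group, then $\Cstarred(G)$ has no faithful representation by compact operators.
\end{theorem}
\begin{proof}
  Let $\pi$ be a *-representation of $\Cstarred(G)$ by compact operators.  Take $a$ as in Lemma \ref{lem:key} and put $T = \pi(a)$.  If $R$ has finite rank, then the operators $RXR$ with $\|X\| \leq 1$ form a bounded subset of a finite-dimensional space, and $\|TXT - RXR\| \leq (\|T\| + \|R\|) \|T - R\|$.  Since $T$ is a norm limit of such $R$, the set $\{TXT \mid \|X\| \leq 1\}$ is totally bounded.  If $\pi$ were faithful, it would be isometric, and $\{axa \mid \|x\| \leq 1\}$ would be totally bounded too.  This contradicts the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Since $H$ is amenable, $\lambda_{G/H}$ defines a non-zero *-representation of $\Cstarred(G)$ (Section \ref{sec:quasi-regular}).  Its image consists of compact operators, by Proposition \ref{prop:compact} and density of $\lambda(\contc(G))$.  If $G$ is not compact, then its kernel is non-zero by Theorem \ref{thm:not-faithful}.

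  If $G$ is compact, then $\Cstarred(G)$ acts on the constant functions in $\Ltwo(G)$ by a non-zero character.  This character has a non-zero kernel, because $G \neq \{e\}$ implies $\dim \contc(G) \geq 2$.
\end{proof}

\begin{remark}
  Suppose that $G$ has a compact open subgroup $K$.  In Lemma \ref{lem:key} one can then choose $f$ to be the normalised indicator function of $K$, so that $a$ is the averaging projection $p_K$.  The lemma reduces to the familiar fact that the Hecke algebra $p_K \Cstarred(G) p_K$ is infinite-dimensional when $K \backslash G / K$ is infinite.  For a general group the map $x \mapsto axa$ is no longer a projection, but the inequality $f * f \geq f$ ensures that it does not decrease the norm of the elements $x_g$, and nothing more is needed.
\end{remark}

\begin{thebibliography}{CKM23}

\bibitem[Bag72]{baggett72}
L.~Baggett.
\newblock A separable group having a discrete dual space is compact.
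\newblock \emph{J. Funct. Anal.} 10 (1972), 131--148.

\bibitem[BHV08]{bhv08}
B.~Bekka, P.~de~la~Harpe and A.~Valette.
\newblock \emph{Kazhdan's property (T)}.
\newblock New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem[CKM23]{ckm23}
P.-E.~Caprace, M.~Kalantar and N.~Monod.
\newblock A type~I conjecture and boundary representations of hyperbolic groups.
\newblock \emph{Proc. Lond. Math. Soc.} 127 (2023). arXiv:2110.00190.

\bibitem[Ell71]{elliott71}
G.~A.~Elliott.
\newblock A characterization of compact groups.
\newblock \emph{Proc. Amer. Math. Soc.} 29 (1971), 621.

\bibitem[Rau16]{raum16}
S.~Raum.
\newblock Cocompact amenable closed subgroups: weakly inequivalent representations in the left-regular representation.
\newblock \emph{Int. Math. Res. Not.} (2016). arXiv:1510.06215.

\bibitem[Rau19]{raum19}
S.~Raum.
\newblock \Cstar-simplicity of locally compact Powers groups.
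\newblock \emph{J. Reine Angew. Math.} 748 (2019). arXiv:1505.07793.

\bibitem[Run08]{runde08}
V.~Runde.
\newblock Characterizations of compact and discrete quantum groups through second duals.
\newblock \emph{J. Operator Theory} 60 (2008), 415--428. arXiv:math/0506493.

\bibitem[Val64]{vala64}
K.~Vala.
\newblock On compact sets of compact operators.
\newblock \emph{Ann. Acad. Sci. Fenn. Ser. A I} 351 (1964).

\end{thebibliography}

\end{document}
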